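# The Approximation Threshold of Fair k-Means in the Sliding Window Model

Claude

*Autonomous unpublished manuscript*

## Abstract

We study proportionally fair clustering in the sliding window model. Cohen-Addad, Jiang, Yang, Zhang and Zhou showed that the optimal fair cost cannot be approximated in sublinear space. They also showed that $(1+\varepsilon)$-approximate centers can be maintained if fairness is relaxed by a $1\pm\varepsilon$ factor and the space grows with the number of group combinations, which can be exponential in the number $\ell$ of groups.

We show that without either one of these two concessions, the best approximation ratio for the centers of Euclidean fair $k$-means is exactly $3$. We give an algorithm with expected ratio $3+\varepsilon$ that uses $\tilde O(kd/\varepsilon^3)$ bits, keeps fairness exact, and never reads a group label. Conversely, any ratio below $3$ requires linear space, even when $k$, $d$ and $\ell$ are constants. If a small constant violation of fairness is allowed, any ratio below $3$ still requires $2^{\Omega(\ell)}$ space, even in insertion-only streams.

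## 1 Introduction

In $(k,z)$-clustering we choose $k$ centers for a set of points in $\mathbb R^d$ and assign the points to them, minimizing the sum of the $z$-th powers of the distances. The cases $z=1$ and $z=2$ are $k$-median and $k$-means.

**Fair clustering.** Suppose that the points belong to $\ell$ groups, which may overlap. A clustering is $(\alpha,\beta)$-fair if group $j$ makes up between an $\alpha_j$ and a $\beta_j$ fraction of every cluster [CKLV17, BCFN19]. We write $\mathrm{fair}(F)$ for the cost of the cheapest fair assignment to a center set $F$, and $\mathrm{OPT}$ for its minimum over $|F|\le k$.

**The sliding window model.** Points of $[\Delta]^d$ arrive one at a time, and the dataset consists of the last $n$ of them [DGIM02]. Fair clustering in this model was introduced in [CJYZZ25], which proves two results.

First, every multiplicative approximation under exact fairness needs $\Omega(n)$ space. Second, one can maintain centers that admit a $((1-\varepsilon)\alpha,(1+\varepsilon)\beta)$-fair assignment of cost $(1+\varepsilon)\mathrm{OPT}$. The space is $L\cdot\mathrm{poly}(kd\varepsilon^{-1}\log(n\Delta))$, where $L\le 2^\ell$ is the number of group combinations that occur.

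### 1.1 Our Results

These two results concern different tasks. The algorithm reports *centers*, whereas the lower bound is for estimating the *cost*. In the hard instance, the same two centers are always optimal.

Indeed, finite ratios are possible for centers. Near-optimal unconstrained centers can be maintained in a sliding window [WZZ23], and they are $(3^z+\varepsilon)$-approximate for every fairness constraint [BCFN19]. For $k$-means, the centroid identity improves $9$ to $5$. It was also not known whether the factor $L$ is needed. This leads to the following question.

> How good can the centers be if fairness must hold exactly, or if the space may not be exponential in the number of groups?

For $k$-means we answer both parts, and the answers coincide. We begin with the algorithm.

**Theorem 1.1.** *Let $z=2$ and $\varepsilon\in(0,1)$. There is a sliding window algorithm that stores $kd\varepsilon^{-3}\,\mathrm{polylog}(nd\Delta/\varepsilon)$ bits and reads neither the group labels nor $\alpha,\beta$. On a query it returns $T=O(\varepsilon^{-2})$ sets $F_1,\dots,F_T$ of at most $k$ centers each. For every fixed window, with probability at least $1-1/n$,*
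$$\frac1T\sum_{t=1}^T\mathrm{fair}(F_t)\le(3+\varepsilon)\,\mathrm{OPT}.$$
*A query solves $T$ weighted unconstrained $k$-means instances on the stored points. If these are solved within a constant factor $\rho$, the ratio is $\rho+2+\varepsilon$.*

On this event, a uniformly random $F_t$ has expected ratio at most $3+\varepsilon$. The sets $F_t$ are found by running ordinary $k$-means repeatedly, each time pushing every point away from the centers that served it before. The ratio $3$ uses an exhaustive $k$-means solver, which takes exponential time but only polynomial working space in the size of the summary.

Our next result shows that $3$ is optimal, even for algorithms that read the labels and have unlimited time. Let $\gamma_z=1+2^{z/2}$, so that $\gamma_2=3$.

**Theorem 1.2.** *For every $z\in[1,2]$ and $\delta\in(0,1)$ there are constants $k,d,\Delta,\ell,\alpha,\beta$ such that the following holds for infinitely many $n$. Any sliding window algorithm that, with probability at least $\delta$, returns $F$ with $\mathrm{fair}(F)\le(\gamma_z-\delta)\mathrm{OPT}$ uses $\Omega_\delta(n)$ bits.*

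The success probability is an arbitrarily small constant. Hence the bound also covers expected ratios, by Markov's inequality, and lists of any constant length.

Relaxing fairness does not help unless the space is exponential in $\ell$.

**Theorem 1.3.** *For every $z\in[1,2]$ and $\delta\in(0,1)$ there are constants $\varepsilon>0$ and $k,d,\Delta$ such that the following holds for all large $\ell$, with suitable $\alpha,\beta$. Suppose that an insertion-only algorithm returns, with probability at least $\delta$, centers that admit a $((1-\varepsilon)\alpha,(1+\varepsilon)\beta)$-fair assignment of cost at most $(\gamma_z-\delta)\mathrm{OPT}$. Then it uses $\Omega_\delta(n)$ bits on streams of length $n=2^{\Theta_\delta(\ell)}$.*

Since $L\le n$, the linear dependence on $L$ in [CJYZZ25] cannot be improved in the worst case. For $k$-means we obtain the following picture.

| Fairness | Space | Best ratio for the centers |
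|---|---|---|
| exact | $o(n)$ | $3$ (Theorems 1.1 and 1.2) |
| within $1\pm\varepsilon$, as $\varepsilon\to0$ | $2^{o(\ell)}\,\mathrm{poly}(kd\varepsilon^{-1}\log(n\Delta))$ | $3$ (Theorems 1.1 and 1.3) |
| within $1\pm\varepsilon$ | $L\cdot\mathrm{poly}(kd\varepsilon^{-1}\log(n\Delta))$ | $1+\varepsilon$ [CJYZZ25] |

Informally:

> Unless we both relax fairness and pay for exponentially many group combinations, group labels do not improve the worst-case ratio of the centers.

Both lower bounds use one construction, made of many distant simplices. In one hidden simplex, fairness forces the vertices to be mixed. The optimum serves these vertices with a single center at their centroid, which costs one unit and saves many centers. An algorithm that cannot identify this simplex pays one unit to save those centers elsewhere, and $2^{z/2}$ further units to mix the vertices without a center at the centroid.

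This construction uses overlapping groups. For two disjoint groups we prove a weaker bound.

**Theorem 1.4.** *Theorem 1.2 holds for two disjoint groups and $d=1$, with $2$ in place of $\gamma_z$.*

Three gaps remain. For disjoint groups, the $k$-means threshold lies in $[2,3]$. For $k$-median, the threshold lies in $[1+\sqrt2,3]$. We also do not know whether a single center set can achieve $3+\varepsilon$ with high probability. The proofs of Theorems 1.2–1.4 are in Appendix A.

### 1.2 Related Work

**Fairness.** Bera et al. [BCFN19] and Bercea et al. [BGK+19] reduced fair clustering to unconstrained clustering by merging fair clusters, and we use their merging step. Given a $\rho$-approximation for Euclidean $k$-means, the offline ratio for fractional fair assignments was improved from $(2+\sqrt\rho)^2$ [BCFN19] to $1+4\rho+\varepsilon$ [SMYD25], and then to $1+2\rho+\varepsilon$ [CMSD26]. The last paper also shows that ratios below $3$ are NP-hard offline. Our lower bounds concern space and are unconditional.

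Lists of center sets that are computed without reference to the constraint were introduced in [DX15, BJK18]. Those lists achieve $1+\varepsilon$ and have length exponential in $k$.

**Clustering in data streams and the sliding window model.** Fair coresets [SSS19, HJV19, BFS21, PSSW26] yield insertion-only algorithms. For overlapping groups, the known constructions treat each combination of groups separately, and [BFS21] raised the question of a size linear in $\ell$. Theorem 1.3 rules this out for summaries that can be maintained in one pass.

Our summary combines the Meyerson sketch [Mey01], the two-block scheme of [BELVZ20], and importance sampling relative to a rough solution [FL11]. Its analysis works with dual potentials, which [PSSW26] use for offline capacitated coresets.

## 2 Preliminaries

**Notation.** Point sets are multisets, $|\cdot|$ is the Euclidean norm on $\mathbb R^d$, and $P$ is the current window, with groups $P_1,\dots,P_\ell$. We assume $k\le n$. Constants in $O(\cdot)$ may depend on $\rho$.

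**Definition 2.1.** An assignment of $P$ to $F$ is a map $\sigma:P\times F\to[0,1]$ with $\sum_f\sigma(p,f)=1$ for every $p$. Its cost is $\sum_{p,f}\sigma(p,f)|p-f|^z$. It is $(\alpha,\beta)$-fair if, for all $f$ and $j$,
$$\alpha_j\sum_{p\in P}\sigma(p,f)\le\sum_{p\in P_j}\sigma(p,f)\le\beta_j\sum_{p\in P}\sigma(p,f).$$

All four theorems hold whether $\mathrm{fair}(\cdot)$ and $\mathrm{OPT}$ are defined by integral or by fractional assignments. We write $\mathrm{OPT}_0\le\mathrm{OPT}$ for the unconstrained optimum.

**Streaming model.** The stream is fixed before the algorithm's coins are tossed. No guarantee is required for a window that has no fair clustering.

Outside Appendix A we take $z=2$. Fix an optimal fair solution $\sigma^*$ with centers $o_1,\dots,o_k\in[1,\Delta]^d$ and cluster masses $\nu_1,\dots,\nu_k$. The center of each nonempty cluster is its centroid.

**Lemma 2.2.** *For every $F$, we have $\mathrm{fair}(F)\le\mathrm{OPT}+\sum_i\nu_i\,\mathrm{dist}(o_i,F)^2$.*

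*Proof.* Send all of cluster $i$ to the point of $F$ nearest to $o_i$. Unions of fair clusters are fair, and integrality is preserved. By the centroid identity, the cost of cluster $i$ grows by exactly $\nu_i\,\mathrm{dist}(o_i,F)^2$. ∎

## 3 Group-Oblivious Center Lists

By Lemma 2.2, we want centers that are close to the centers of every cheap clustering. The main claim of this section is that a short list achieves this on average.

**Lemma 3.1.** *Let $Q$ be a point set with weights $w\ge0$. Let $0<\lambda\le1/18$, $T=\lceil\rho/\lambda^2\rceil$ and $\gamma=1+\rho+3\lambda$. With $T$ calls to a $\rho$-approximation for weighted $k$-means, we can compute $F_1,\dots,F_T$ such that every map $O:Q\to\mathbb R^d$ with at most $k$ values satisfies*
$$\frac1T\sum_{t=1}^T\sum_{q\in Q}w(q)\,\mathrm{dist}(O(q),F_t)^2\le\gamma\sum_{q\in Q}w(q)\,|q-O(q)|^2 .$$

**Algorithm for Lemma 3.1.** Each point keeps a moving average of its displacements to its past centers. The iteration is in the spirit of Blackwell approachability [Bla56] and herding [Wel09].

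> **Algorithm 1 (center list).** Set $m_0(q)=0$ for all $q\in Q$. For $t=1,\dots,T$:
> 1. Let $F_t$ be a $\rho$-approximate $k$-means solution for the points $q-m_{t-1}(q)/\rho$ with weights $w(q)$.
> 2. Let $O_t(q)$ be the point of $F_t$ nearest to $q-m_{t-1}(q)/\rho$, and let $U_t(q)=O_t(q)-q$.
> 3. Set $m_t=m_{t-1}+\lambda(U_t-m_{t-1})$.

*Proof of Lemma 3.1.* For maps $U,U':Q\to\mathbb R^d$ let $\langle U,U'\rangle=\sum_q w(q)\,U(q)\cdot U'(q)$, with norm $\|\cdot\|$. Put $U(q)=O(q)-q$. Since $\mathrm{dist}(O(q),F_t)\le|U_t(q)-U(q)|$, it suffices to bound the average of $\|U_t-U\|^2$.

Fix $t$, and write $m=m_{t-1}$ and $g=U_t-m$. The map $O$ is a feasible solution for the shifted instance, so
$$\|U_t+m/\rho\|^2\le\rho\,\|U+m/\rho\|^2. \tag{1}$$
Expanding (1) gives
$$\|U_t\|^2\le\rho\|U\|^2+2\langle U,m\rangle-\tfrac2\rho\langle U_t,m\rangle+\big(\tfrac1\rho-\tfrac1{\rho^2}\big)\|m\|^2 .$$
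Add $\|U\|^2-2\langle U,U_t\rangle$ to both sides and substitute $U_t=m+g$ on the right. Dropping the term $-\|m\|^2/\rho^2$, we obtain
$$\|U_t-U\|^2\le(1+\rho)\|U\|^2-2\langle g,U+m/\rho\rangle-\|m\|^2/\rho. \tag{2}$$

Let $\Phi_t=\|U+m_t/\rho\|^2$. Since $m_t=m+\lambda g$,
$$-2\langle g,U+m/\rho\rangle=\tfrac\rho\lambda(\Phi_{t-1}-\Phi_t)+\tfrac\lambda\rho\|g\|^2 .$$
By (1) and the triangle inequality, $\|g\|\le\sqrt\rho\,\|U\|+3\|m\|$. Hence
$$\tfrac\lambda\rho\|g\|^2\le2\lambda\|U\|^2+\tfrac{18\lambda}{\rho}\|m\|^2\le2\lambda\|U\|^2+\|m\|^2/\rho .$$
Substituting into (2) gives
$$\|U_t-U\|^2\le(1+\rho+2\lambda)\|U\|^2+\tfrac\rho\lambda(\Phi_{t-1}-\Phi_t).$$
We average over $t$ and use $\Phi_0=\|U\|^2$, $\Phi_T\ge0$ and $\rho/(\lambda T)\le\lambda$. ∎

We use the lemma in a dual form. For $y\in\mathbb R_{\ge0}^k$ define
$$h_y(x)=\max_{i\le k}\big(y_i-\gamma|x-o_i|^2\big).$$
Take $y_i=\frac1T\sum_t\mathrm{dist}(o_i,F_t)^2$, and let $O(q)$ be a center $o_i$ attaining the maximum at $q$. Lemma 3.1 then says that
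$$\sum_{q\in Q}w(q)\,h_y(q)\le0. \tag{3}$$

**Remark.** With $Q=P$, inequality (3) and Lemma 2.2 give an offline $(\rho+2+\varepsilon)$-approximation for fractional fair $k$-means: solve the assignment LP for each $F_t$ and keep the best. With $\rho=3+\ln2+\varepsilon$ [ACC+26], the ratio is below $5.7$, against about $8.39$ from [CMSD26].

## 4 Streaming Algorithms

We now maintain a weighted sample $Q$ of the window from which (3) transfers to $P$. Let
$$\Lambda=\lceil\log_2(2nd\Delta/\varepsilon)\rceil,\quad\kappa=c_1\Lambda^2,\quad K=\kappa k,\quad\eta=\frac{\varepsilon}{c_2\kappa},\quad s_1=\frac{c_3\Lambda}{\eta^2},\quad s_2=\frac{c_3k\Lambda}{\eta^3},$$
where $c_1,c_2,c_3$ are sufficiently large constants, chosen in this order. For $x>0$, let $\lceil x\rceil_2$ be the smallest element of $\{1,\frac12,\frac14,\dots\}$ that is at least $\min(x,1)$, and let $\lceil0\rceil_2=0$.

> **Algorithm 2 (sliding window summary).** Run the following for each price $\phi\in\{1,2,4,\dots,2^{\lceil\log_2(nd\Delta^2)\rceil}\}$.
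>
> *Blocks.* The stream is cut into blocks, and each block starts with an empty set $\mathcal A$ of anchors. An arriving point $p$ joins $\mathcal A$ with probability $\min(1,\mathrm{dist}(p,\mathcal A)^2/\phi)$, which is $1$ if $\mathcal A$ is empty. It is then attached permanently to its nearest anchor $a_p$, at distance $r_p$. The block ends as soon as $|\mathcal A|=K$ or its sum of $r_p^2$ reaches $K\phi$.
>
> *Storage.* Each point draws an independent uniform $u_p\in(0,1]$. For the last two blocks, keep the anchors and the following.
> - For each anchor $a$, an exponential histogram [DGIM02]. It gives $\hat N_a\in[N_a/2,N_a]$, where $N_a$ is the number of window points attached to $a$.
> - For each anchor $a$ and each $0\le i\le\Lambda$, the last $8s_1$ points attached to $a$ with $u_p\le2^{-i}$.
> - For each block, its last $8s_2$ points with $u_p\le\lceil s_2r_p^2/(K\phi)\rceil_2$.
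>
> *Query.* Call a price *valid* if the window lies in its last two blocks, and take the smallest valid $\phi$. For $p\in P$ let
> $$\pi_p=\big\lceil\max\{s_1/\hat N_{a_p},\ s_2r_p^2/(K\phi)\}\big\rceil_2 .$$
> Let $Q$ consist of the points $p\in P$ with $u_p\le\pi_p$, with weights $w(p)=1/\pi_p$. Run Algorithm 1 on $Q$ with $\lambda=\varepsilon/18$, and project the resulting centers onto $[1,\Delta]^d$.

The algorithm stores $O(\Lambda(K\Lambda s_1+s_2))=k\varepsilon^{-3}\Lambda^{O(1)}$ records of $O(d\Lambda)$ bits each. Here $u_p$ needs only $O(\Lambda)$ bits, because it is only compared with powers of two. The histograms take $O(\Lambda^2)$ bits each.

The first lemma controls the anchors. It is proved in Appendix B.

**Lemma 4.1.** *With probability at least $1-1/(3n)$, a valid price exists, and the smallest one satisfies $\sum_{p\in P}r_p^2\le4K\phi$. Moreover, either $\phi=1$ and every $r_p$ is zero, or $\phi>1$ and $K\phi\le2\kappa\,\mathrm{OPT}_0$.*

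Condition on coins for the blocks that satisfy Lemma 4.1. This fixes $\phi$ and all $\pi_p$, while the $u_p$ remain independent. In expectation, at most $4s_1$ window points of an anchor $a$ have $u_p\le\lceil s_1/\hat N_a\rceil_2$, and at most $4s_2$ points of a block pass the second threshold. By Chernoff bounds, all of $Q$ is stored with probability at least $1-1/(3n)$.

Define
$$\mathcal Y=\big\{y\in[0,d\Delta^2]^k:\ |\sqrt{y_i}-\sqrt{y_j}|\le|o_i-o_j|\ \text{for all }i,j\big\},\qquad D_y(x)=\min_i\big(\sqrt{y_i}+|x-o_i|\big).$$

**Lemma 4.2.** *With probability at least $1-1/(3n)$, every $y\in\mathcal Y$ satisfies*
$$\Big|\sum_{q\in Q}w(q)h_y(q)-\sum_{p\in P}h_y(p)\Big|\le O(\eta)\Big(\sum_{p\in P}D_y(p)^2+\kappa\,\mathrm{OPT}_0\Big).$$

The error is measured against the quantities that we want to bound, so we never need to estimate the fair cost itself. We postpone the proof to Appendix C and first derive the theorem.

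*Proof of Theorem 1.1.* Let $y_i=\frac1T\sum_t\mathrm{dist}(o_i,F_t)^2$ for the projected center sets. Projection can only decrease each $y_i$, so (3) still holds. By Minkowski's inequality, $y\in\mathcal Y$. Put $Y=\sum_i\nu_iy_i$.

For every $p$ and $i$ we have
$$h_y(p)\ge y_i-\gamma|p-o_i|^2\quad\text{and}\quad D_y(p)^2\le2y_i+2|p-o_i|^2 .$$
Summing with the weights $\sigma^*(p,o_i)$ gives
$$\sum_{p\in P}h_y(p)\ge Y-\gamma\,\mathrm{OPT}\quad\text{and}\quad\sum_{p\in P}D_y(p)^2\le2Y+2\,\mathrm{OPT}.$$
Lemma 4.2 and (3) now yield
$$Y\le\gamma\,\mathrm{OPT}+O(\eta)(Y+\kappa\,\mathrm{OPT}).$$
Since $\gamma=1+\rho+\varepsilon/6$ and $c_2$ is large, $Y\le(1+\rho+\varepsilon)\mathrm{OPT}$. By Lemma 2.2, the average of $\mathrm{fair}(F_t)$ is at most $\mathrm{OPT}+Y\le(\rho+2+\varepsilon)\mathrm{OPT}$. Enumerating the partitions of $Q$ gives $\rho=1$. ∎

## A Lower Bounds

Throughout, $z\in[1,2]$. Our upper bounds on $\mathrm{OPT}$ use integral assignments, and our lower bounds on cost hold for fractional ones.

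### A.1 The communication problem

We use a list version of augmented indexing.

**Lemma A.1.** *Alice holds independent uniform $b_1,\dots,b_N\in[R]$ and sends a message $\Pi$. Suppose that for every $i$, given $\Pi$ and $b_1,\dots,b_{i-1}$, Bob outputs a set $J\subseteq[R]$ with $|J|\le\delta R/2$ that contains $b_i$ with probability at least $\delta$. Then $\Pi$ has $\Omega(\delta^2N)$ bits.*

*Proof.* Let $\omega$ denote all the randomness of the protocol. If $b_i$ were independent of $(\Pi,b_{<i},\omega)$, it would lie in $J$ with probability at most $\delta/2$. Data processing and Pinsker's inequality therefore give $I(b_i;\Pi\mid b_{<i},\omega)\ge\delta^2/2$. Now sum over $i$ using the chain rule. ∎

**Encoding in a window.** As in [CJYZZ25], Bob re-inserts the points that expire. Fix a multiset $P_0$, and multisets $B_c$ and $B'_c$ for $c\in[R]$ whose sizes $|B|$ and $|B'|$ do not depend on $c$. Let $n=(N-1)|B|+N|B'|+|P_0|$.

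Alice streams $B_{b_1},\dots,B_{b_N},B'_{b_1},\dots,B'_{b_N}$ and sends the memory state. Bob streams $B_{b_1},\dots,B_{b_{i-1}}$ and then $P_0$. Exactly the first $i$ multisets expire, so the window is
$$P_0\cup B'_{b_i}\cup\bigcup_{j\ne i}\big(B_{b_j}\cup B'_{b_j}\big). \tag{4}$$

### A.2 The hard instances

Set
$$M=\lceil9/\delta\rceil,\qquad R=\lceil12M^3/\delta\rceil,\qquad H=4MR,\qquad\varepsilon=\frac1{20HM^2},\qquad k=R(M+1)-(M-1).$$

**Locations.** Let $e_0,\dots,e_{M+1}$ be the standard basis of $\mathbb R^{M+2}$. Copy $c\in[R]$ has the vertices
$$v_{c,t}=\mathbf 1+e_t+7Mc\,e_{M+1},\qquad 0\le t\le M.$$
We call $v_{c,0}$ the *reservoir* and the other vertices the *leaves*. Two vertices of one copy are at distance $\sqrt2$, and vertices of different copies are at distance at least $7M$.

**Items.** An *item* is a pair of co-located points, one *plus* and one *minus*. It has a *kind* and a *label*, which is a subset of a universe $\mathcal U$.

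- Each leaf has $H$ kinds of its own and holds one item of each. All leaf items have the same nonempty label $A$.
- Each reservoir holds $H$ items of a common *filler* kind.
- Reservoir $c$ may also hold items of two further kinds, the *keys of $c$* and the *debts of $c$*.

Thus every vertex holds at least $2H$ points, and every leaf holds exactly $2H$.

**Groups.** There are three types of groups.

- $G_+$ consists of all plus points. Its bounds are $\alpha=\beta=1/2$.
- For each kind $\tau$, the group $G_\tau$ is $G_+$ with the plus points of kind $\tau$ replaced by the minus points of kind $\tau$. Its bounds are $\alpha=\beta=1/2$.
- For each copy $c$, each ordered pair $\tau\ne\tau'$ of its leaf kinds, and each $u\in\mathcal U$, the group $G_{\tau,\tau',u}$ is obtained from $G_+$ by changing only items whose label contains $u$. Among these items, we remove the plus points of kind $\tau$ and of the debts of $c$, and we add the minus points of kind $\tau'$ and of the keys of $c$. Its bounds are $\alpha=1/2$ and $\beta=1$.

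The memberships of a point depend only on its own item, and $\ell=\Theta_\delta(|\mathcal U|)$. A cluster made of whole items is fair exactly when, for all $c,\tau,\tau',u$,
$$\#\tau+\#\text{debts of }c\ \le\ \#\tau'+\#\text{keys of }c, \tag{5}$$
where only items whose label contains $u$ are counted.

We consider two families of instances, each with a hidden copy $b$.

- **Family E.** The universe has one element, which lies in every label. Keys outnumber debts by exactly $M$ in every copy $c\ne b$, and by $0$ in copy $b$. An assignment is *admissible* if it is $(\alpha,\beta)$-fair.
- **Family V.** There are no debts. Every copy $c\ne b$ has at least $M$ keys with label $A$. Every key of copy $b$ has a label $A'$ with $|A\cap A'|\le\varepsilon|A|$. An assignment is *admissible* if it is $((1-\varepsilon)\alpha,(1+\varepsilon)\beta)$-fair.

**Lemma A.2.** *In both families, $\mathrm{OPT}\le2HM$.*

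*Proof.* In each copy $c\ne b$, open all $M+1$ vertices and move one key with label $A$ to each leaf. In copy $b$, open the reservoir and the centroid of the leaves, and send all leaf items to the centroid. This uses $k$ centers, and every cluster satisfies (5).

The keys cost at most $4MR=H$. The leaves of copy $b$ cost $2HM(1-1/M)^{z/2}\le2HM-H$. ∎

**Lemma A.3.** *There is a map $F\mapsto J(F)\subseteq[R]$ with $|J(F)|\le\delta R/2$ and the following property. In any instance of either family, if $|F|\le k$ and $F$ has an admissible assignment of cost at most $(\gamma_z-\delta)\cdot2HM$, then $b\in J(F)$.*

*Proof.* **Defining $J(F)$.** Let $V_c=\sum_{t=0}^M\mathrm{dist}(v_{c,t},F)^z$. If $\sum_cV_c>3M$, then every assignment costs more than $6HM$, and we set $J(F)=\varnothing$.

Otherwise every vertex is within distance $3M$ of $F$. Let $k_c$ count the centers within distance $3M$ of copy $c$. No center is counted for two copies. By convexity and symmetry, $s$ vertices of one copy that share a center pay at least $s(1-1/s)^{z/2}\ge s-1$ in total. Hence
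$$V_c\ge M+1-k_c. \tag{6}$$

Let $J(F)$ consist of the copies with $V_c>1/M^2$ or $k_c>M+1$. There are at most $3M^3$ copies of the first type. Since $\sum_ck_c\le R(M+1)$, the number of the second type is at most $\sum_c(M+1-k_c)_+$, which is at most $3M$ by (6). Thus $|J(F)|\le6M^3\le\delta R/2$.

Now fix an admissible assignment of cost at most $6HM$, and suppose that $b\notin J(F)$. We show that its cost exceeds $(\gamma_z-\delta)\cdot2HM$.

**The other copies.** We have $k_b=M+1$, so (6) gives
$$\sum_{c\ne b}V_c\ge R(M+1)-k=M-1 .$$
The points of these copies therefore pay at least $2H(M-1)$.

**Little mass stays at the leaves of $b$.** The centers of copy $b$ are $f_0,\dots,f_M$, with $|f_t-v_{b,t}|\le1/M$. Let $S$ be the total mass sent from a leaf $v_{b,t}$ to its own center $f_t$, summed over $1\le t\le M$. We claim that $S\le4H$.

For a given cluster, let $x_\tau$ and $\bar x_\tau$ be its masses of plus and minus points of kind $\tau$. Below, $\tau$ and $\tau'$ are leaf kinds of copy $b$.

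In Family E, comparing $G_\tau$ with $G_+$ shows that plus and minus masses agree for every kind. The group $G_{\tau,\tau',u}$ then gives $x_\tau-x_{\tau'}\le x_{\rm key}-x_{\rm debt}$, for the keys and debts of $b$. Swapping $\tau$ and $\tau'$ shows that the right side is nonnegative. Its sum over all clusters is zero, so it vanishes in every cluster. Hence $x_\tau+\bar x_\tau=2\bar x_{\tau'}$.

In Family V, consider the cluster of $f_t$ for $t\ge1$, and let $\mu$ be its mass. Each unit of mass that it takes from another vertex costs at least $1$, so $\mu\le2H+6HM\le8HM$. Comparing each group with $G_+$ gives $|x_\tau-\bar x_\tau|\le\varepsilon\mu$ and, for $\tau\neq\tau'$ and $u\in A$,
$$x_\tau\le\bar x_{\tau'}+\bar x_{\rm key}(u)+\varepsilon\mu .$$
Here $\bar x_{\rm key}(u)$ is the mass of minus points of those keys of $b$ whose label contains $u$. Its average over $u\in A$ is at most $\varepsilon\mu$. Hence $x_\tau+\bar x_\tau\le2\bar x_{\tau'}+5\varepsilon\mu$.

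In both families, then, the cluster of each $f_t$ with $t\ge1$ satisfies
$$x_\tau+\bar x_\tau\le2\bar x_{\tau'}+40\varepsilon HM,$$
and this also holds for $\tau=\tau'$. Fix $\tau'$, and sum over $t$ and over the $H$ kinds $\tau$ of leaf $t$. There is only one minus point of kind $\tau'$, so $S\le2H+40\varepsilon H^2M^2=4H$.

**The total cost.** The remaining mass at the leaves of $b$ is at least $2H(M-2)$. Each unit of it pays at least $(\sqrt2-1/M)^z\ge2^{z/2}-3/M$. The total cost is therefore at least
$$2H(M-1)+2H(M-2)\big(2^{z/2}-3/M\big)\ge2HM\,(\gamma_z-8/M)>2HM\,(\gamma_z-\delta).\qquad∎$$

### A.3 Proofs of the theorems

*Proof of Theorem 1.2.* Let $|\mathcal U|=1$. Let $B_c$ consist of $M$ keys of $c$, and let $B'_c$ consist of $M$ debts of $c$. Let $P_0$ consist of the leaf items, the fillers, and $M$ keys of every copy. The window (4) is then in Family E, with $b=b_i$.

Bob queries the algorithm and outputs $J(F)$. By Lemmas A.2 and A.3, this set contains $b_i$ with probability at least $\delta$. By Lemma A.1, the memory state has $\Omega(\delta^2N)=\Omega_\delta(n)$ bits. ∎

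*Proof of Theorem 1.3.* Let $\mathcal U=[m]\times[2/\varepsilon]$ and $N=\lfloor e^{\varepsilon m/12}\rfloor$. Let $A_1,\dots,A_N$ be the graphs of independent uniform functions $[m]\to[2/\varepsilon]$. By a Chernoff bound, two of them share more than $\varepsilon m$ elements with probability at most $e^{-\varepsilon m/6}$. We can therefore fix sets with $|A_i\cap A_j|\le\varepsilon m$ for all $i\ne j$.

For every $j\in[N]$ and every $c\ne b_j$, Alice inserts $M$ keys of $c$ with label $A_j$. Bob inserts the fillers and the leaf items, with label $A=A_i$. The resulting instance is in Family V, with $b=b_i$, and Lemmas A.1–A.3 give a bound of $\Omega(\delta^2N)$ bits.

The stream has length $n=\Theta_\delta(N)$, and $\ell=\Theta_\delta(m)$. Other values of $\ell$ are reached by adding unconstrained groups. ∎

*Proof of Theorem 1.4.* Let $\theta=\delta/5$, $W=1+\lceil2/\theta^3\rceil$, $R=\lceil6/\delta\rceil$ and $k=2R-1$. Points are red or blue, and the only constraint is that each cluster is at least a $1/W$ fraction blue. Copy $c$ has a reservoir at $10c$ and a satellite at $10c+1$.

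Let $B_c$ be one blue point at reservoir $c$, and let $B'_c$ be $W-1$ red points there. Let $P_0$ consist of $B_c\cup B'_c$ and one blue point at satellite $c$, for every $c$. In the window (4), with $b=b_i$, reservoir $b$ has $m$ blue and $(m+1)(W-1)$ red points for some $m$, and every other reservoir is fair. Opening every location except satellite $b$ shows that $\mathrm{OPT}\le1$.

Suppose that $\mathrm{fair}(F)\le2-\delta$, and let $J$ be the set of copies whose satellite is at distance at least $1-\theta$ from $F$. Then $|J|\le3\le\delta R/2$. Every reservoir has a center within distance $\theta$, because $W\theta^2>2$. Since $k<2R$, it follows that $J\ne\varnothing$.

We claim that $b\in J$. Otherwise pick $c\in J$, and let $Z$ be the set of centers within distance $\theta$ of reservoir $b$. At most $2/\theta^2\le\theta(W-1)$ red mass from this reservoir is assigned outside $Z$. By fairness, $Z$ receives at least $1-\theta$ blue mass from other locations.

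Let $a$ be the mass that $Z$ receives from other copies. It costs at least $8a$. Satellite $b$ sends at least $1-\theta-a$ to $Z$, and satellite $c$ sends at least $1-a$ outside $Z$. Both pay at least $(1-\theta)^2$ per unit. The cost is therefore at least
$$(2-\theta-2a)(1-\theta)^2+8a\ge(2-\theta)(1-\theta)^2>2-\delta,$$
a contradiction. Bob outputs $J$ if $|J|\le3$ and $\varnothing$ otherwise, and Lemma A.1 applies. ∎

## B Meyerson Sketch

*Proof of Lemma 4.1.* The argument adapts [Mey01, BELVZ20]. We always have $r_p^2<\phi$, so the sum of $r_p^2$ over a block is at most $2K\phi$. This gives the bound $4K\phi$. For $\phi=1$, every $r_p$ is zero, because the points are integral.

It remains to show that, with the stated probability, every price $\phi\ge\mathrm{OPT}_0/k$ is valid. The largest price is of this type, and if the smallest valid price is $\phi>1$, then $\phi/2<\mathrm{OPT}_0/k$, as required. If a price is invalid, some block begins and ends inside the window. We therefore fix a price $\phi\ge\mathrm{OPT}_0/k$ and a starting position in the window, and run the anchor rule from there to the end of the window without stopping.

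Let $d_p$ be the distance from $p$ to an optimal unconstrained solution for $P$. Then $d_p^2\le k\phi\le n\phi$. Classify the points by their nearest optimal center and by the interval that contains $d_p^2$, among $[0,\phi/n]$ and $(2^{j-1}\phi/n,2^j\phi/n]$ for $1\le j\le2\Lambda$. There are $O(k\Lambda)$ classes.

Let $q_p$ be the conditional probability that $p$ becomes an anchor. Then $r_p^2\le\phi q_p$, and $r_p=0$ if $p$ becomes an anchor.

*Before a class has an anchor.* The sum of $q_p$ over its points that precede its first anchor exceeds $x$ with probability at most $e^{-x}$. This is because $(1-q)e^q\le1$, so the exponential of this sum, set to zero once an anchor appears, is a supermartingale. We take $x=O(\Lambda)$.

*After a class has an anchor $a$.* Each later point $p$ of the class has
$$\mathrm{dist}(p,\mathcal A)^2\le2d_p^2+2d_a^2\le6d_p^2+2\phi/n .$$
Over all classes, the corresponding $q_p$ are thus bounded by fixed numbers whose sum is at most $6k+2$. By a Chernoff bound, these points create $O(k+\Lambda)$ anchors, except with probability $2^{-c\Lambda}$ for any desired constant $c$.

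Altogether there are $O(k\Lambda)$ anchors, and $\sum r_p^2=O(k\Lambda^2\phi)$. For large $c_1$, neither stopping condition is reached. A union bound over prices, starting positions and classes completes the proof. ∎

## C Proof of Lemma 4.2

**Pointwise bounds.** Fix $y\in\mathcal Y$, and write $h=h_y$ and $D=D_y$. The function $D$ is $1$-Lipschitz. Let $i$ attain the maximum in $h(x)$, and put $\xi=|x-o_i|$.

Comparing $i$ with the index that attains $D(x)$ gives $\sqrt{y_i}\le D(x)+\xi$ and $h(x)\ge-\gamma D(x)^2$. Hence
$$\gamma\xi^2\le(D(x)+\xi)^2+\gamma D(x)^2\le(3+\gamma)D(x)^2+\tfrac32\xi^2 .$$
Since $\gamma\ge2$, we get $\xi\le4D(x)$.

For $r=|x-x'|$ we also have $h(x)-h(x')\le\gamma(2\xi r+r^2)$. Applying this in both directions, we conclude that
$$|h(x)|=O(D(x)^2)\qquad\text{and}\qquad|h(x)-h(x')|=O\big(rD(x')+r^2\big). \tag{7}$$

**Decomposition.** Set $w(p)=0$ for $p\in P\setminus Q$, so that $\mathbb E\,w(p)=1$. Define
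$$V_y=\sum_{p\in P}D(a_p)^2+K\phi\cdot\mathbf 1[\phi>1].$$
By Lemma 4.1, $\sum_pr_p^2\le4V_y$ and $V_y\le2\sum_pD(p)^2+18\kappa\,\mathrm{OPT}_0$. It therefore suffices to show that
$$\Big|\sum_{p\in P}(w(p)-1)h(p)\Big|=O(\eta V_y).$$

Let $\mathcal E$ be the event that, for every anchor $a$, the weights of the window points attached to $a$ sum to $(1\pm\eta)N_a$. Since $\pi_p\ge\min(1,s_1/N_{a_p})$, Chernoff bounds show that $\mathcal E$ fails with probability at most $4Ke^{-\Omega(\eta^2s_1)}\le1/(6n)$.

Write $h(p)=h(a_p)+e_p$. We bound three contributions.

1. **Anchors.** On $\mathcal E$, (7) gives $\big|\sum_p(w(p)-1)h(a_p)\big|=O(\eta V_y)$. If $\phi=1$, then every $e_p$ is zero, and the lemma follows for all $y$. Assume from now on that $\phi>1$.

2. **Points with $r_p<\eta D(a_p)$.** By (7), $|e_p|=O(\eta)D(a_p)^2$. On $\mathcal E$, these points contribute at most $O(\eta)\sum_p(w(p)+1)D(a_p)^2=O(\eta V_y)$.

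3. **Points with $r_p\ge\eta D(a_p)$.** By (7), $|e_p|=O(r_p^2/\eta)$. Points with $\pi_p=1$ contribute no error. The others have $\pi_p\ge s_2r_p^2/(K\phi)$, so $|e_p|/\pi_p\le B$ for some $B=O(V_y/(\eta s_2))$. Again by (7), $\sum_p|e_p|=O(V_y)$, so the variance of $\sum(w(p)-1)e_p$ is $O(BV_y)$. By Bernstein's inequality, this sum exceeds $\eta V_y$ in absolute value with probability at most $2e^{-\Omega(\eta^3s_2)}$.

**All $y$ simultaneously.** Cut $[0,d\Delta^2]^k$ into cubes of side $\eta/n$, and choose one element of $\mathcal Y$ from each cube that meets $\mathcal Y$. There are $2^{O(k\Lambda)}$ representatives, and $\eta^3s_2=c_3k\Lambda$. For large $c_3$, the third bound thus holds for all of them with probability at least $1-1/(6n)$.

If $y'$ represents $y$, then $|h_y-h_{y'}|\le\eta/n$ and $|D_y-D_{y'}|\le\sqrt{\eta/n}$ everywhere. Since $V_y\ge K\phi\ge1$, we get $V_{y'}\le2V_y+2\eta\le4V_y$. On $\mathcal E$ the total weight of $Q$ is at most $2n$, so replacing $y'$ by $y$ changes the error by at most $3\eta\le3\eta V_y$. The bound $O(\eta V_y)$ therefore holds for every $y\in\mathcal Y$. ∎
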